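\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Da}{\Downarrow}
\newcommand{\Ua}{\Uparrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\La}{\Leftarrow}
\newcommand{\Cscr}{\mathcal C}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\gn}{\mathfrak n}
\newcommand{\om}{\omega}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\rows}[1]{\left(\begin{array}{l}#1\end{array}\right)}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Duflo offsprings]{On the induced Duflo order in $\mathfrak{sl}_n$\\
A short proof of the recursion for offsprings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital varieties in $\mathfrak{sl}_n$ are indexed by standard Young tableaux.
Some of the inclusions between their closures are recorded by the induced Duflo
order, which is generated by passing from a tableau to one of its offsprings.
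Melnikov computed the offsprings of a tableau recursively. We give a short proof
of her theorem. It rests on one observation about a Schensted insertion that
skips the first row, and this observation serves for both inclusions in the
theorem.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\gn\subset\mathfrak{sl}_n$ consist of the strictly upper triangular
matrices, and let $\mathbf B$ be the group of invertible upper triangular ones.
A nilpotent orbit meets $\gn$ in a variety whose irreducible components are the
orbital varieties. Their study goes back to N.~Spaltenstein \cite{Sp} and
R.~Steinberg \cite{St1}. By \cite{St1,St2} their closures are the sets
$\overline{\mathbf B(\gn\cap{}^w\gn)}$ with $w\in\mathbf S_n$, and two
permutations give the same set exactly when they have the same
Robinson--Schensted insertion tableau $P(w)$.

\subsection{}\label{1.2}
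Write $w$ as a word, and let $w'$ come from $w$ by replacing two adjacent letters
$ab$, where $a<b$, by $ba$. Then $\gn\cap{}^{w'}\gn\subset\gn\cap{}^w\gn$, which
gives an inclusion of orbital variety closures. A.~Melnikov \cite{M} calls
$P(w')$ an offspring of $P(w)$, and calls the order generated by this relation
the induced Duflo order. Under the name of the weak order on tableaux it was
studied further by M.~Ta\c{s}k{\i}n \cite{T1,T2}, and by C.~Malvenuto and
C.~Reutenauer \cite{MR}.

\subsection{}\label{1.3}
The main results of \cite{M} are Theorems 3.3.3 and 3.4.5 there. The first, which
is the difficult one, obtains the offsprings of $T$ by row insertion from those
of smaller tableaux, together with an explicit list having at most one member
for each corner of $T$. The second replaces this list by column insertions. We
prove them in \ref{3.1} and \ref{3.2} respectively.

The only proof of the first theorem that we know of is the original one. It
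develops comparisons of deletion paths and a calculus of column reading words
\cite[3.1, 3.2]{M}, and then examines six positions of the last two letters of a
word \cite[3.3.4]{M}. Three of these contribute to the list. Each of the three
needs its own converse, and the last converse splits into three further cases
\cite[3.3.5]{M}.

We ask instead whether the first row, just before the last two letters $a<b$ are
inserted, has an entry between them. If it does, the exchange can be moved away
from the end of the word. If it does not, the exchange simply makes $b$ skip the
first row. Proposition \ref{3.1.3} shows that the results of such skips are
recognized by their shapes alone. It replaces the three cases and their three
converses, and it exhibits the required word after a single corner deletion.
Column words and comparisons of deletion paths are not needed.

\subsection{}\label{1.4}
We use no result of \cite{M}, but several ideas come from there. Setting apart
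the exchange of the last two letters is Melnikov's idea, and our proof in
\ref{3.2} is essentially hers. Lemma \ref{3.1.2} corresponds to
\cite[3.3.4(i),(ii)]{M}, and its first case follows her argument. Ta\c{s}k{\i}n,
for other purposes, moves an exchange along the first row by Knuth relations
\cite[\S4]{T2} and chooses a corner lying between two added boxes
\cite[\S3.1]{T2}. Lemma \ref{2.1.4} is the classical row bumping lemma, whose
proof we include; a form of it for deletions is \cite[3.1.5]{M}. Beyond the
definition and reversibility of insertion, we quote only Schensted's theorem on
column insertion.

\subsection{}\label{1.5}
Section 2 recalls insertion and defines offsprings. Section 3 states and proves
the two theorems. A short index of notation closes the paper.

\section{\bf Combinatorics of words and tableaux}

\subsection{\bf Insertion and deletion}

\subsubsection{}\label{2.1.1}
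A word is a finite sequence of distinct positive integers, and juxtaposition
denotes concatenation. A tableau is a filling of a Young diagram by distinct
positive integers, increasing along rows and down columns. Only the relative
order of the entries matters, so we do not renumber them to be $1,\dots,n$.

We write $T^i$ for the $i$-th row of $T$, regarded as an increasing word,
$|T^i|$ for its length and $\om^i(T)$ for its last entry. The rows below the
first form the tableau $T^{2,\infty}$. The last box of row $i$ is a corner if
$|T^i|>|T^{i+1}|$. The shape $\sh T$ is the sequence of row lengths.

As in \cite{M}, for distinct partitions $\lambda,\mu$ of $n$ we write
$\lambda>\mu$ if $\lambda_1+\dots+\lambda_i\le\mu_1+\dots+\mu_i$ for all $i$. We
need this only when $\lambda$ and $\mu$ each arise by adding one box to the same
diagram. Then $\lambda>\mu$ means that the box added for $\lambda$ lies in a
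strictly lower row than the box added for $\mu$.

\subsubsection{}\label{2.1.2}
Let $V$ be a tableau and $b$ a letter not in $V$. The tableau $(V\Da b)$ is
defined as follows. If $b$ exceeds every entry of $V^1$, it is appended to $V^1$.
Otherwise it takes the place of the least entry $x>b$ of $V^1$, and $x$ is
inserted into $V^{2,\infty}$; we say that $b$ bumps $x$. One new box is created,
and it is a corner. Let $\rho(V,b)$ be the number of its row. Thus $\rho(V,b)=1$
in the first case and $\rho(V,b)=1+\rho(V^{2,\infty},x)$ in the second.

Insertion is reversible \cite[\S1.1]{F}: for each corner $c$ of a tableau $T$
there is exactly one pair $(V,b)$ such that $T=(V\Da b)$ with new box $c$. We
write $V=(T\Ua c)$ and $b=c^T$.

Interchanging rows and columns defines the column insertion $(b\Ra V)$ and the
corresponding pair $(T\La c)$, ${}^Tc$.

\subsubsection{}\label{2.1.3}
Let $P(w)$ be the tableau obtained by row inserting the letters of $w$, from left
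to right, into the empty tableau; it is called $T(w)$ in \cite{M}. The cell of
$T$ is $\Cscr_T=\{w:P(w)=T\}$. We have
\begin{equation}\label{row}
P(u)=T^{2,\infty}\quad\Longrightarrow\quad P(uT^1)=T,
\end{equation}
because inserting the $j$-th letter of $T^1$ pushes the $j$-th column down by one
box. By induction on the number of rows, every cell is therefore non-empty.

Schensted's theorem \cite{Sch} (see also \cite[A.2]{F}) states that
\begin{equation}\label{col}
P(aw)=(a\Ra P(w))
\end{equation}
for every word $aw$ with first letter $a$. Applying it once for each letter of
$u$ gives
\begin{equation}\label{cong}
P(w)=P(w')\quad\Longrightarrow\quad P(uw)=P(uw').
\end{equation}

\subsubsection{}\label{2.1.4}
The row bumping lemma (\cite{K}, \cite[\S1.1]{F}) compares two successive
insertions.

\begin{lemma}
Let $V=(U\Da a)$ and let $b$ be a letter not in $V$. Then $a<b$ if and only if
$\rho(V,b)\le\rho(U,a)$.
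\end{lemma}

\begin{proof}
Use induction on the number of rows of $U$. If $a$ is appended to $U^1$, then
$\rho(U,a)=1$, and $\rho(V,b)=1$ exactly when $b>a$. So let $a$ bump $x$. If $b$
is appended to $V^1$, both conditions hold. Otherwise $b$ bumps some $y$. For
$b<a$ we have $y\le a<x$. For $b>a$ the entry $y$ stands to the right of the box
vacated by $x$, so $y>x$. Hence $a<b$ if and only if $x<y$, and the induction
hypothesis for $U^{2,\infty},x,y$ gives the claim.
\end{proof}

\subsection{\bf Duflo offsprings}

\subsubsection{}\label{2.2.1}
Following \cite[2.5.2]{M}, we count each tableau among its own offsprings.

\begin{defi}
The set $\Dscr(T)$ of offsprings of $T$ consists of $T$ and of all tableaux
$P(ubav)$, where $a<b$ are letters and $u,v$ are words with $P(uabv)=T$.
\end{defi}

\subsubsection{}\label{2.2.2}
For a non-empty tableau $T$ put
$$\Dscr_o(T)=\bigcup_c\,\{(S\Da c^T):S\in\Dscr(T\Ua c)\},$$
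where $c$ runs over the corners of $T$.

\begin{lemma}
$\Dscr_o(T)$ consists of $T$ and of all $P(ubav)$ such that $a<b$, $P(uabv)=T$
and $v$ is non-empty. In particular $\Dscr_o(T)\subset\Dscr(T)$.
\end{lemma}

\begin{proof}
By reversibility of insertion,
$\Cscr_T=\coprod_c\{w\,c^T:w\in\Cscr_{(T\Ua c)}\}$. An exchange in $w\,c^T$ that
leaves the last letter in place is an exchange $w\mapsto w'$, and
$P(w'c^T)=(P(w')\Da c^T)$. The choice $S=(T\Ua c)$ contributes $T$ itself.
\end{proof}

\section{\bf Description of the set of offsprings}

\subsection{\bf Recursion by row insertion}\label{3.1}

\subsubsection{}\label{3.1.1}
For a tableau $V$ and a letter $b$ not in $V$, let
$$L(V,b)=\rows{V^1\\ (V^{2,\infty}\Da b)}$$
be the array obtained by starting the insertion of $b$ in the second row. It need
not be a tableau.

For each corner $c$ of $T$ with $c^T=\om^1(T)$ put $S_T(c)=L((T\Ua c),c^T)$. Let
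$\Dscr'_n(T)$ be the set of those $S_T(c)$ which are tableaux and satisfy
$\sh S_T(c)>\sh T$.

\begin{theorem}[{\cite[3.3.3]{M}}]
For every non-empty tableau $T$,
$$\Dscr(T)=\Dscr_o(T)\cup\Dscr'_n(T).$$
\end{theorem}

In \cite{M} the condition for a corner in the first row is worded differently. We
check in \ref{3.1.5} that it is the same condition.

\medskip\noindent{\bf Example.}
The tableau $T$ below has one corner $c$, and $c^T=3=\om^1(T)$:
$$T=\rows{1\ 2\ 3\\ 4\ 5\ 6},\qquad
(T\Ua c)=\rows{1\ 2\ 6\\ 4\ 5},\qquad
S_T(c)=\rows{1\ 2\ 6\\ 3\ 5\\ 4}.$$
Here $T=P(415623)$ and $S_T(c)=P(415632)$. This offspring is not in $\Dscr_o(T)$,
all of whose members have $3$ in the first row.

\medskip
By \ref{2.2.2}, only exchanges of the last two letters remain to be understood.
We study them in \ref{3.1.2} and \ref{3.1.3}, and prove the theorem in
\ref{3.1.4}.

\subsubsection{}\label{3.1.2}
We first set aside exchanges that give nothing new.

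\begin{lemma}
Let $a<b$ be letters not in a tableau $U$, and put $T=((U\Da a)\Da b)$ and
$S=((U\Da b)\Da a)$. If $S\notin\Dscr_o(T)$, then no entry of $U^1$ lies between
$a$ and $b$, and $b=\om^1(T)$.
\end{lemma}

\begin{proof}
Let $R=U^1$ and choose $u$ with $P(u)=U^{2,\infty}$. By \eqref{row}, $T=P(uRab)$
and $S=P(uRba)$.

Suppose that $R$ has an entry between $a$ and $b$, and let $x$ be the least one.
In either order of insertion, $a$ bumps $x$, while $b$ bumps the least entry
$y>b$ of $R$ or, if there is none, is appended. So $T$ and $S$ have the same
first row $R'$. If $b$ is appended, then $S=T$. Otherwise \eqref{row} gives
$$T=P(u\,xy\,R'),\qquad S=P(u\,yx\,R'),\qquad x<y.$$
In both cases $S\in\Dscr_o(T)$ by \ref{2.2.2}, a contradiction.

Hence $R=XY$, where the letters of $X$ are less than $a$ and those of $Y$ are
greater than $b$. Suppose that $Y$ has at least three letters. Write $Y=xyZz$
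with letters $x,y,z$ and a word $Z$, and put $R_0=XxyZ$. Direct insertion gives
$$P(Rab)=\rows{XabZz\\ xy}=P(R_0abz),\qquad
P(Rba)=\rows{XayZz\\ b\\ x}=P(R_0baz).$$
By \eqref{cong}, $T=P(uR_0\,ab\,z)$ and $S=P(uR_0\,ba\,z)$, so again
$S\in\Dscr_o(T)$. Therefore $Y$ has at most two letters, and then $T^1=Xab$.
\end{proof}

\subsubsection{}\label{3.1.3}
The next statement is the main step.

\begin{prop}
Let $V$ be a tableau and $b$ a letter not in $V$. Put $T=(V\Da b)$ and
$L=L(V,b)$. The following are equivalent.
\begin{itemize}
\item[(i)] $V=(U\Da a)$ for some tableau $U$ and some $a<b$ such that no entry of
$U^1$ lies between $a$ and $b$.
\item[(ii)] The row lengths of $L$ form a partition, and $\sh L>\sh T$.
\end{itemize}
For any $U,a$ as in {\rm(i)} one has $L=((U\Da b)\Da a)$. In particular $L$ is
then a tableau.
\end{prop}

\begin{proof}
Assume (i). Inserted into $U$, the letters $a$ and $b$ would take the same box of
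the first row and bump the same entry, if any. So $V'=(U\Da b)$ is $V$ with $a$
replaced by $b$, and $\rho(U,a)=\rho(U,b)$. When $a$ is inserted into $V'$ it
bumps $b$. This restores the row $V^1$ and sends $b$ into $V^{2,\infty}$, so
$(V'\Da a)=L$. Two applications of \ref{2.1.4} give
$$\rho(V,b)\le\rho(U,a)=\rho(U,b)<\rho(V',a).$$
Thus the new box of $L$ is lower than that of $T$, and (ii) holds.

Assume (ii), and put $r=\rho(V^{2,\infty},b)$. The new box of $L$ lies in row
$r+1$, so
$$|V^r|=|L^r|\ge|L^{r+1}|>|V^{r+1}|.$$
Hence row $r$ of $V$ ends in a corner. Deleting it, we get $V=(U\Da a)$ with
$\rho(U,a)=r$. The inequality $\sh L>\sh T$ says that $\rho(V,b)\le r$, so $a<b$
by \ref{2.1.4}. If no entry of $U^1$ exceeds $a$, we are done. Otherwise let $x$
be the least such entry. Then $V^{2,\infty}=(U^{2,\infty}\Da x)$ and
$$\rho(U^{2,\infty},x)=r-1<\rho(V^{2,\infty},b).$$
So $b<x$ by \ref{2.1.4}, and (i) holds.
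\end{proof}

\subsubsection{}\label{3.1.4}
We can now deduce the theorem.

\begin{proof}[Proof of Theorem \ref{3.1.1}]
We know that $\Dscr_o(T)\subset\Dscr(T)$. Let $S_T(c)\in\Dscr'_n(T)$. Then
$V=(T\Ua c)$ and $b=c^T$ satisfy \ref{3.1.3}(ii). Take $U,a$ as in
\ref{3.1.3}(i) and a word $u\in\Cscr_U$. Then $T=P(uab)$ and $S_T(c)=P(uba)$, so
$S_T(c)\in\Dscr(T)$.

Conversely, let $S\in\Dscr(T)\setminus\Dscr_o(T)$. By \ref{2.2.2} there are $U$
and $a<b$ with $T=((U\Da a)\Da b)$ and $S=((U\Da b)\Da a)$. Put $V=(U\Da a)$ and
let $c$ be the new box of $(V\Da b)$, so that $V=(T\Ua c)$ and $b=c^T$. By
\ref{3.1.2}, condition \ref{3.1.3}(i) holds and $c^T=\om^1(T)$. By \ref{3.1.3},
$S=L(V,b)=S_T(c)$ and $\sh S>\sh T$. Hence $S\in\Dscr'_n(T)$.
\end{proof}

\subsubsection{}\label{3.1.5}
It remains to compare \ref{3.1.1} with the wording of \cite[3.3.3]{M}. For
corners below the first row the definitions of $\Dscr'_n(T)$ are identical. (The
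symbol $\om_1(T)$ printed there stands for $\om^1(T)$, as the examples there
show.) For a corner $c$ in the first row the equality $c^T=\om^1(T)$ is
automatic, and \cite{M} admits $S_T(c)$ exactly when
$$|T^1|\ge|T^2|+2,\qquad\text{or}\qquad
|T^1|=|T^2|+1\ \text{ and }\ \om^1(T)<\om^2(T).\eqno(*)$$
The first row of $S_T(c)$ has length $|T^1|-1$. Its second row has length $|T^2|$
if some entry of $T^2$ exceeds $\om^1(T)$, and length $|T^2|+1$ otherwise. So
$(*)$ says precisely that the row lengths of $S_T(c)$ form a partition. In that
case $\sh S_T(c)>\sh T$, since a box has left the first row, and $S_T(c)$ is a
tableau by \ref{3.1.3}. Thus the two definitions agree.

\subsection{\bf Recursion by row and column insertion}\label{3.2}

\subsubsection{}\label{3.2.1}
Define the column counterpart of $\Dscr_o(T)$ by
$$\Dscr_v(T)=\bigcup_c\,\{({}^Tc\Ra S):S\in\Dscr(T\La c)\}.$$
In \cite{M} the next theorem is written with multiplication by cycles. After
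renumbering, this amounts to adding a letter at one end of a word.

\begin{theorem}[{\cite[3.4.5]{M}}]
Let $T$ have $n\ge3$ boxes. Then
$$\Cscr_T=\coprod_c\{w\,c^T:w\in\Cscr_{(T\Ua c)}\}
=\coprod_c\{{}^Tc\,w:w\in\Cscr_{(T\La c)}\},$$
and $\Dscr(T)=\Dscr_o(T)\cup\Dscr_v(T)$.
\end{theorem}

\begin{proof}
The first decomposition was noted in \ref{2.2.2}. The second follows from
\eqref{col} and the reversibility of column insertion. The argument of
\ref{2.2.2}, applied to the first letter, now shows that $\Dscr_v(T)$ consists of
$T$ and of all $P(ubav)$ with $a<b$, $P(uabv)=T$ and $u$ non-empty. As $n\ge3$,
the words $u$ and $v$ cannot both be empty.
\end{proof}

\noindent{\bf Remark.}
The hypothesis $n\ge3$ is implicit in \cite{M}, where this recursion starts from
$\mathbf S_2$. It is necessary: for $T=P(12)$ both sets on the right equal
$\{T\}$, whereas $P(21)\in\Dscr(T)$.

\bigskip
\centerline{INDEX OF NOTATION}
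\smallskip
\begin{center}
\begin{tabular}{ll}
\ref{2.1.1} & $T^i,\ |T^i|,\ \om^i(T),\ T^{2,\infty},\ \sh T,\ \lambda>\mu$\\
\ref{2.1.2} & $(V\Da b),\ \rho(V,b),\ (T\Ua c),\ c^T,\ (b\Ra V),\ (T\La c),\ {}^Tc$\\
\ref{2.1.3} & $P(w),\ \Cscr_T$\\
\ref{2.2.1}, \ref{2.2.2} & $\Dscr(T),\ \Dscr_o(T)$\\
\ref{3.1.1} & $L(V,b),\ S_T(c),\ \Dscr'_n(T)$\\
\ref{3.2.1} & $\Dscr_v(T)$
\end{tabular}
\end{center}

\end{document}
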